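\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 \thmnote{#3}}
\theoremstyle{named}
\newtheorem*{numberedtheorem}{Theorem}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Gr}{\mathcal G}
\newcommand{\Sh}{\mathcal O}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ps}{\mathbf p}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{The conformal measures of a normal subgroup of a geometrically finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the extremal $\delta$-conformal measures of a normal subgroup $\Gamma$ of a geometrically finite group, for every $\delta\ge\delta(\Gamma)$, when the group of deck transformations $G$ is hyperbolic relative to virtually nilpotent subgroups. Besides explicit atomic measures, there is one measure for each conical point of the Bowditch boundary of $G$, and a sphere of measures or a single measure for each parabolic point. When $G$ is word hyperbolic, a cusp can produce, at the critical exponent, a non-atomic measure whose typical geodesic has no limit in the Gromov boundary of $G$. For Fuchsian groups, the exponents at which this happens are exactly those in $(1/2,3/4)$.
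\end{abstract}

\section{Introduction}
Let $X$ be a proper CAT$(-1)$ space, for instance the hyperbolic disc $\mathbb D$. Write $\overline X=X\cup\partial X$ and fix $o\in X$. For an isometry $\gamma$ put $\|\gamma\|=d(o,\gamma o)$ and $|\gamma'(x)|=e^{d(o,x)-d(o,\gamma x)}$. The latter function extends continuously to $\overline X$; on $\partial\mathbb D$, with $o=0$, it is the modulus of the usual derivative. Given a discrete group of isometries $\Gamma$, a finite measure $\mu$ is \emph{$(\Gamma,\delta)$-conformal} if
\[
\mu(\gamma E)=\int_E|\gamma'|^\delta\,d\mu\qquad(\gamma\in\Gamma,\ E\text{ Borel}).
\]
Let $\Conf(\Gamma,\delta)$ be the compact convex set of conformal probability measures on $\partial X$. It is empty unless $\delta\ge\delta(\Gamma)$, the critical exponent of the Poincar\'e series $\ps(\Gamma,\delta)=\sum_{\gamma\in\Gamma}e^{-\delta\|\gamma\|}$.

Its extremal points describe other objects on a hyperbolic surface $\mathbb D/\Gamma$:
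\begin{itemize}
\item \emph{Eigenfunctions.} They correspond to the minimal positive eigenfunctions of the Laplacian with eigenvalue $\delta(\delta-1)$ \cite{Sul87}.
\item \emph{Horocycle flows.} On a regular cover of a surface of finite area, they give all the non-trivial ergodic invariant Radon measures \cite{LS}.
\end{itemize}

\paragraph{Known results.}
Conformal measures were constructed by Patterson \cite{Pat} and Sullivan \cite{Sul79}. Suppose that $\Gamma\lhd\Gamma_0$ and $G=\Gamma_0/\Gamma$. For nilpotent $G$ they are governed by the homomorphisms $G\to\mathbb R$, see \cite{LyS,LS,Rob05}. Roblin \cite{Rob11} realized the extremal measures as a minimal Martin boundary, and identified it under a hyperbolicity assumption, in the spirit of Ancona's theorem \cite{Anc}.

Shwartz \cite{Shw} proved that if $\Gamma_0$ is a cocompact Fuchsian group, $G$ is word hyperbolic and $\delta>\delta(\Gamma)$, then the extremal measures correspond to the points of the Gromov boundary of $G$, through the almost sure limit of the coding of a geodesic. He conjectured the same at $\delta=\delta(\Gamma)$ when the Poincar\'e series converges. Bispo and Stadlbauer \cite{BS} obtained the correspondence at the critical exponent, for convex cocompact groups of CAT$(-1)$ spaces and non-elementary hyperbolic $G$. Both papers code the geodesics by a finite alphabet, which excludes cusps.

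For finitely supported random walks, the Martin boundary at the spectral radius was found by Gou\"ezel and Lalley \cite{GL} for Fuchsian groups and, in the symmetric case, by Gou\"ezel \cite{Gou14} for hyperbolic groups. Dussaule and Gekhtman \cite{DG}, following \cite{GGPY,DGGP}, treated symmetric walks on groups hyperbolic relative to virtually abelian subgroups. A cusp behaves like a jump with a polynomial tail, and even exponential tails can destroy such descriptions \cite{Gou15}.

\paragraph{Conformal measures and the Bowditch boundary.}
Throughout, $\Gamma_0$ is a non-elementary geometrically finite group of isometries of $X$, the subgroup $\Gamma\lhd\Gamma_0$ is infinite, and $\pi:\Gamma_0\to G=\Gamma_0/\Gamma$ is the projection. We assume:
\begin{description}
\item[(H)] $G$ is finitely generated and hyperbolic relative to a finite, possibly empty, family of infinite subgroups, with infinite Bowditch boundary $\partial G$. The image of each parabolic subgroup of $\Gamma_0$ is finite or fixes a parabolic point of $\partial G$.
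\end{description}
The second sentence costs nothing when $X=\mathbb H^n$. There the images are virtually abelian, and one can add finitely many two-ended subgroups to the family \cite{Osi2}.

Let $\Lambda_c$ be the conical limit set of $\Gamma_0$. A sequence $\alpha_n\in\Gamma_0$ \emph{tracks} $\xi\in\Lambda_c$ if $\alpha_no\to\xi$ at bounded distance from the ray $[o,\xi)$. For $\eta\in\partial G$ let
\[
\Lambda_\eta=\{\xi\in\Lambda_c:\ \pi(\alpha_n)\to\eta\text{ for every sequence $(\alpha_n)$ tracking }\xi\}.
\]
For parabolic $\eta$, let $\Gamma_\eta$ be the preimage in $\Gamma_0$ of the stabilizer of $\eta$. The atomic extremal measures are explicit (Proposition \ref{atomic}). Sections \ref{s3} and \ref{s4} describe the others.

\begin{numberedtheorem}[\ref{main}]
Let $\delta\ge\delta(\Gamma)$. Every non-atomic extremal measure is carried by $\Lambda_\eta$ for a unique $\eta\in\partial G$. If $\eta$ is conical, exactly one element of $\Conf(\Gamma,\delta)$ is carried by $\Lambda_\eta$. If $\eta$ is parabolic, a conformal measure is carried by $\Lambda_\eta$ if and only if it is carried by the conical limit set of $\Gamma_\eta$.
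\end{numberedtheorem}

\begin{numberedtheorem}[\ref{nil}]
Let $\eta$ be a parabolic point with virtually nilpotent stabilizer. If $\ps(\Gamma_\eta,\delta)=\infty$, then $\Lambda_\eta$ carries exactly one extremal measure. Otherwise the extremal measures that it carries are parametrized by a sphere in an explicit, possibly trivial, vector space of characters.
\end{numberedtheorem}

\paragraph{Hyperbolic covers with cusps.}
Let $X=\mathbb H^n$ and let $G$ be non-elementary and word hyperbolic, with Gromov boundary $\partial_\infty G$. A \emph{cusp pair} is the pair of fixed points $\{c^+,c^-\}\subset\partial_\infty G$ of an element $c$ of infinite order which is the image of a parabolic element. The pair is \emph{exceptional} if the Poincar\'e series of the preimage of its stabilizer diverges at $\delta$.

\begin{numberedtheorem}[\ref{hyp}]
For $\delta\ge\delta(\Gamma)$, there is one non-atomic extremal measure for each point of $\partial_\infty G$ outside the cusp pairs, one for each exceptional pair, and no other. Exceptional pairs exist only if $\delta=\delta(\Gamma)<\kappa/2+1/4$, where $\kappa$ is the largest rank of a cusp.
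\end{numberedtheorem}

For the measure attached to an exceptional pair, almost every geodesic oscillates between $c^+$ and $c^-$. Thus the almost sure convergence in Shwartz's theorem extends to all finitely generated Fuchsian groups and all non-atomic conformal measures, provided that $\delta>\delta(\Gamma)$ or $\delta(\Gamma)\notin(1/2,3/4)$. This range cannot be enlarged.

\begin{numberedtheorem}[\ref{ex}]
The critical exponents $\delta(\Gamma)$ for which an exceptional pair occurs, for some finitely generated Fuchsian group $\Gamma_0$, are exactly the numbers in $(1/2,3/4)$.
\end{numberedtheorem}

Exceptional pairs are a geometric counterpart of the spectrally degenerate subgroups of \cite{CG,DG}. For finitely supported walks these have rank at least five; here they are virtually cyclic. Our examples have infinite area, and we do not know whether there is one of finite area. For peripheral subgroups that are not virtually nilpotent we obtain only the reduction in Theorem \ref{main}.

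We use no symbolic coding. As in \cite{Rob05,Rob11}, the Poincar\'e series serves as a Green's function and shadows replace the Markov property. The main estimate, Theorem \ref{ancona}, adapts the random barriers of \cite{Gou14}, in the Floyd metric setting of \cite{GGPY,DG}. Cusp excursions are harmless because they are short in the shortcut metric of $G$, however long they are in the word metric.

\section{Preliminaries}
The letters $C,c$ denote positive constants which may change from line to line. The proofs of Lemmas \ref{shadow} and \ref{metric} and of Propositions \ref{green} and \ref{atomic} are in Appendix \ref{appB}.

\subsection{Conformal measures and shadows}
The density of one conformal measure with respect to another is $\Gamma$-invariant. Hence the extremal measures are the ergodic ones, and distinct extremal measures are mutually singular. By Choquet's theorem, every element of $\Conf(\Gamma,\delta)$ is an average of extremal ones. We quote the following from \cite[Th.~1.7, Cor.~1.8]{Rob03} and \cite{Rob05}.

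\begin{thm}[Roblin]\label{roblin}
Let $\Gamma'$ be a non-elementary discrete group.
\begin{enumerate}
\item If $\ps(\Gamma',\delta)=\infty$, every element of $\Conf(\Gamma',\delta)$ is carried by the conical limit set $\Lambda_c(\Gamma')$. If moreover $\delta=\delta(\Gamma')$, then $\Conf(\Gamma',\delta)$ is a single point, the Patterson measure.
\item If $\Gamma\lhd\Gamma'$ and $\Gamma'/\Gamma$ is amenable, then $\delta(\Gamma)=\delta(\Gamma')$.
\end{enumerate}
\end{thm}

Being infinite and normal in $\Gamma_0$, our group $\Gamma$ is non-elementary. It is convenient to allow conformal measures on $\overline X$. For $\alpha\in\Gamma_0$ define $\mu^\alpha$ by $\mu(\alpha E)=\int_E|\alpha'|^\delta d\mu^\alpha$. Then $(\mu^\alpha)^\beta=\mu^{\alpha\beta}$. If $\mu$ is conformal, so is $\mu^\alpha$, and it depends only on $g=\pi\alpha$; we denote it by $\mu^g$. Put
\[
h_\mu(g)=\mu^g(\overline X),\qquad w_\mu(\alpha)=e^{-\delta\|\alpha\|}h_\mu(\pi\alpha).
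\]
Let $|g|$ be a word length on $G$ and $B(n)=\{|g|\le n\}$. Since $|\alpha'|\ge e^{-\|\alpha\|}$, there is $L$ such that
\begin{equation}\label{harnack}
h_\mu(g\,\pi\alpha)\le e^{\delta\|\alpha\|}h_\mu(g),\qquad h_\mu(gg')\le L^{|g'|}h_\mu(g).
\end{equation}
The \emph{shadows} are $\Sh_s(\alpha)=\{\xi\in\overline X:d(\alpha o,[o,\xi])\le s\}$. We fix a large constant $r$ and write $\Sh=\Sh_r$. For $A\subset\Gamma_0$, the set $\limsup_A\Sh_s$ consists of the points in $\Sh_s(\alpha)$ for infinitely many $\alpha\in A$.

\begin{lemma}\label{shadow}
Let $s\ge r$ and $A\subset\Gamma_0$.
\begin{enumerate}
\item If $\mu$ is conformal, then $\mu(\Sh_s(\alpha))\asymp_s w_\mu(\alpha)$, and $\mu(E)\asymp_s e^{-\delta\|\alpha\|}\mu^\alpha(\alpha^{-1}E)$ for $E\subset\Sh_s(\alpha)$.
\item Let $\mu,\mu'$ be finite measures with $\mu(\Sh_{5s}(\alpha))\le M\mu'(\Sh_s(\alpha))$ for all $\alpha\in A$. Then $\mu(\bigcup_A\Sh_s(\alpha))\le M\mu'(\overline X)$, and $\mu\le M\mu'$ on $\limsup_A\Sh_s$.
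\item Let $\mu$ be conformal and $A$ finite. Suppose that for each $\alpha\in A$,
\[
\sum_{\beta\in A,\ \|\alpha^{-1}\beta\|\le\|\beta\|+10r}e^{-\delta\|\alpha^{-1}\beta\|}h_\mu(\pi\beta)\le Mh_\mu(\pi\alpha).
\]
Then $\sum_Aw_\mu(\alpha)\le CM\mu(\bigcup_A\Sh(\alpha))$.
\end{enumerate}
The constants are uniform in $\mu$ and in $\delta$ from a bounded set.
\end{lemma}
Part (1) is Roblin's shadow principle \cite{Rob05}.

\subsection{Itineraries}
Let $\Lambda$ be the limit set of $\Gamma_0$ and let $Y$ be the union of the geodesics with endpoints in $\Gamma_0o\cup\Lambda$. We use geometric finiteness in the following form \cite{Bow95,Rob03}. There is an invariant family of disjoint open horoballs missing $o$, with finitely many orbits, such that the part of $Y$ outside them lies within distance $r$ of $\Gamma_0o$. Their centres are the points of $\Lambda\setminus\Lambda_c$. Their stabilizers are the maximal parabolic subgroups, whose conjugacy classes we represent by $P_1,P_2,\dots$.

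For $\xi\in\Lambda_c$, choose points $x_0=o,x_1,\dots\to\xi$ in order along $[o,\xi)$ and outside the horoballs, so that consecutive points are within distance $1$ or are the entry and exit points of a horoball. Choose $\alpha_i\in\Gamma_0$ with $d(\alpha_io,x_i)\le r$ and $\alpha_0=1$. We call $(\alpha_i)$ the \emph{itinerary} of $\xi$. In the same way $[o,\gamma o]$ gives each $\gamma\in\Gamma_0$ a finite itinerary ending at $\gamma$.

Only finitely many of the horoballs meet $B(o,r)$. So there is a finite symmetric set $F_0\ni1$ such that all steps $\alpha_i^{-1}\alpha_{i+1}$ lie in
\[
\Sigma=F_0\cup\textstyle\bigcup_jF_0P_jF_0 .
\]
Itineraries also have the following properties.
\begin{description}
\item[(I1)] A point of the geodesic within distance $t$ of $\Gamma_0o$ is within distance $t+C$ of some $\alpha_io$. Indeed, a point at depth at most $t$ in a horoball is within $t+C$ of the entry or the exit.
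\item[(I2)] Let $\xi$ be the centre of a horoball, with stabilizer $P$. There is a finite set $F_\xi$ such that, as $\gamma o\to\xi$, the itinerary of $\gamma$ contains an element $\alpha\in PF_\xi$ with $\|\alpha\|\to\infty$. It is given by the exit point.
\end{description}
A \emph{chain} is a sequence in $\Gamma_0$ with steps in $\Sigma$ such that
\[
d(\alpha_io,\alpha_jo)+d(\alpha_jo,\alpha_ko)\le d(\alpha_io,\alpha_ko)+6r\qquad(i\le j\le k).
\]
Itineraries are chains, and so are subintervals, left translates and reversals of chains. Cutting a chain from $1$ to $\gamma$ at $q$ of its terms gives
\begin{equation}\label{cut}
\gamma=\beta_0\cdots\beta_q,\qquad e^{-\delta\|\gamma\|}\le C^q\textstyle\prod_ie^{-\delta\|\beta_i\|}.
\end{equation}

\subsection{The Bowditch boundary}
The group $G$ acts on the compact space $\overline G=G\cup\partial G$ as a convergence group with no global fixed point. Each point of $\partial G$ is conical or bounded parabolic \cite{Bow12}. The stabilizer $H$ of a parabolic point $\eta$ is finitely generated and undistorted \cite{Osi1}, and accumulates only at $\eta$. For some $\lambda<1$, the topology of $\overline G$ is given by the \emph{shortcut metric} $\rho$, which satisfies $\rho(g,g')\le C\lambda^{|g|}$ for neighbours $g,g'$ in the Cayley graph; see \cite{Ger,GP} and \cite[\S2.2]{PY}. If $\eta$ is conical, there are distinct $g_n\in G$ with $\inf_n\rho(g_n^{-1},g_n^{-1}\eta)>0$.

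\begin{lemma}\label{metric}
There is $\theta\in(0,1)$ such that:
\begin{enumerate}
\item If $g'\in g\pi(\Sigma)$, then $\rho(g,g')\le C\theta^{\min(|g|,|g'|)}$.
\item For $g\in G$ and $\eps\in(0,1)$, the set $\{a\in G:\rho(a,ag)\ge\eps\}$ has at most $C\eps^{-C}(|g|+1)$ elements, and at most $C\eps^{-C}(n+1)$ of them lie in $B(n)$.
\item Let $N$ have finite index in the stabilizer of a parabolic point $\eta$. There are $\eps_1>0$, $D$, and an $N$-equivariant retraction $\pr:G\to N$ such that, for all $g\in G$, the element $x=\pr(g)^{-1}g$ satisfies
\[
\rho(x,\eta)>2\eps_1,\qquad\rho(kx,\eta)<\eps_1\quad(k\in N,\ |k|>D).
\]
\end{enumerate}
\end{lemma}

\subsection{The Green's function and Ancona's inequality}
With $\mathcal D_x$ the Dirac mass at $x$, put
\[
\Gr(g)=\sum_{\pi\alpha=g}e^{-\delta\|\alpha\|},\qquad\nu_g=\sum_{\pi\alpha=g}e^{-\delta\|\alpha\|}\mathcal D_{\alpha o}.
\]
Then $\Gr(g)=\Gr(g^{-1})$ and $\Gr(xgy)\le L^{|x|+|y|}\Gr(g)$; we refer to this and to \eqref{harnack} as Harnack's inequality. Suppose that $\Gr(1)=\ps(\Gamma,\delta)<\infty$. Then $\nu_g$ is conformal, $\nu_g^x=\nu_{x^{-1}g}$ and $h_{\nu_g}(x)=\Gr(x^{-1}g)$. Lemma \ref{shadow}(3), applied to finite subsets of $\pi^{-1}(g)$ with $M=\Gr(1)$, gives
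\begin{equation}\label{super}
\Gr(g)h_\mu(g)\le C\Gr(1)h_\mu(1),\qquad\Gr(g)\Gr(k)\le C\Gr(1)\Gr(gk).
\end{equation}
The second inequality is the first for $\mu=\nu_{gk}$. From now on $\delta\ge\delta(\Gamma)$.

\begin{prop}\label{green}
We have $\ps(\Gamma,\delta)<\infty$ and $\sum_{B(n)}\Gr(g)^2\le C(n+1)$. If $H$ is the stabilizer of a parabolic point, then $\sum_H\Gr(g)^2<\infty$.
\end{prop}

\begin{prop}\label{atomic}
A conformal measure has no atom in $\Lambda_c$. An extremal measure which is not carried by $\Lambda_c$ is carried by one orbit $\Gamma\xi$. If $\xi\in\partial X\setminus\Lambda_c$ has stabilizer $P$ in $\Gamma_0$, then $\Gamma\xi$ carries a conformal measure if and only if $\ps(\Gamma P,\delta)<\infty$. This measure is a multiple of $\sum_{\alpha\in\Gamma P/P}|\alpha'(\xi)|^\delta\mathcal D_{\alpha\xi}$.
\end{prop}

The following theorem is proved in Appendix \ref{appA}.

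\begin{thm}\label{ancona}
For every $\eps>0$ there is $R$ with the following property. For every conformal probability measure $\mu$ on $\overline X$ and every $x\in G$, there is a set $\mathcal E$ with $\mu(\mathcal E)\le\eps$ such that, if $(\alpha_i)$ is the itinerary of a point of $\Lambda_c\setminus\mathcal E$ or of an element $\gamma$ with $\gamma o\notin\mathcal E$, then
\[
x\pi\alpha_i,\ x\pi\alpha_{i+1},\dots,x\pi\alpha_j\notin B(R)\quad\Longrightarrow\quad\rho(x\pi\alpha_i,x\pi\alpha_j)\le\eps .
\]
\end{thm}

\begin{cor}[Ancona's inequality]\label{anconacor}
If $x,y\in G$ and $\rho(x,y)>\eps$, then $\Gr(x^{-1}y)\le C_\eps\Gr(x)\Gr(y)$.
\end{cor}
\begin{proof}
We may assume $\eps\le1/2$. By the theorem, half of the mass of $\nu_{x^{-1}y}$ lies in shadows $\Sh(\alpha)$ with $x\pi\alpha\in B(R)$. Their total mass is at most $C\sum_{b\in B(R)}\Gr(x^{-1}b)\Gr(b^{-1}y)$. Now apply Harnack's inequality.
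\end{proof}

\section{Conformal measures and the Bowditch boundary}\label{s3}

\begin{thm}\label{main}
Assume {\rm(H)} and let $\delta\ge\delta(\Gamma)$.
\begin{enumerate}
\item For $\mu\in\Conf(\Gamma,\delta)$, almost every point of $\Lambda_c$ lies in some $\Lambda_\eta$. If $\mu$ is extremal and non-atomic, it is carried by a single $\Lambda_\eta$.
\item If $\eta$ is conical, exactly one $\mu_\eta\in\Conf(\Gamma,\delta)$ is carried by $\Lambda_\eta$. It is extremal and non-atomic, and $\nu_g/\Gr(g)\to\mu_\eta$ as $g\to\eta$.
\item If $\eta$ is parabolic, $\mu\in\Conf(\Gamma,\delta)$ is carried by $\Lambda_\eta$ if and only if it is carried by $\Lambda_c(\Gamma_\eta)$.
\end{enumerate}
\end{thm}

\begin{remark}
If $\Gamma_0$ is convex cocompact and $G$ is non-elementary hyperbolic, take the empty family in (H). Every point of $\partial G$ is then conical, and we recover the correspondences of \cite{Shw,BS}. For cocompact Fuchsian groups, Bowen--Series expansions and cutting sequences both give tracking sequences, so the convergence statements of \cite{Shw} follow too. The theorem also holds for two-ended $G$, with $\partial G$ its two ends, if the parabolic subgroups have finite images and $\ps(\Gamma,\delta)<\infty$. Indeed, the infinitude of $\partial G$ is used only for Proposition \ref{green}, which in that case follows from $\Gr(g)^2\le C\Gr(1)^2$.
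\end{remark}

\paragraph{Proof of Theorem \ref{main}.}
By Lemma \ref{shadow}(1), \eqref{harnack} and $\Gr<\infty$, for each $R$,
\begin{equation}\label{tight}
\mu\Bigl(\bigcup\{\Sh(\alpha):\pi\alpha\in B(R),\ \|\alpha\|\ge T\}\Bigr)\xrightarrow[T\to\infty]{}0
\end{equation}
uniformly over the conformal probability measures on $\overline X$.

\emph{Convergence.} By \eqref{tight}, for almost every $\xi\in\Lambda_c$ the sequence $\pi\alpha_i$ given by its itinerary leaves every finite set. By Theorem \ref{ancona} with $x=1$ and $\eps=2^{-j}$, and the Borel--Cantelli lemma, it is almost surely Cauchy. Let $\eta\in\partial G$ be its limit. By (I1), any tracking sequence stays at bounded distance from the itinerary, so $\xi\in\Lambda_\eta$. We have $\alpha\Lambda_\eta=\Lambda_{\pi(\alpha)\eta}$, so the Borel map $\xi\mapsto\eta$ is $\Gamma$-invariant. Ergodicity and Proposition \ref{atomic} give (1).

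\emph{Existence at a conical point.} Let $g_n\to\eta$, and let $\mu$ be a weak limit of $\mu_n=\nu_{g_n}/\Gr(g_n)$. It is conformal and carried by $\Lambda$. Let $Z_\eps$ be the set of $\xi\in\Lambda$ such that, for every $T$ and all $\gamma$ with $\gamma o$ close enough to $\xi$, the itinerary of $\gamma$ contains an element $\alpha$ with
\begin{equation}\label{far}
\|\alpha\|\ge T,\qquad\rho(\pi\alpha,\eta)>2\eps .
\end{equation}
Every $\xi\in\Lambda\setminus\Lambda_\eta$ lies in some $Z_\eps$. For $\xi\in\Lambda_c$, apply (I1) to a tracking sequence whose image stays away from $\eta$. For parabolic $\xi$, apply (I2): by (H), the set $\pi(PF_\xi)$ does not accumulate at the conical point $\eta$.

For each $T$, the set $Z_\eps$ lies in an open set $U_T$ such that \eqref{far} occurs in the itinerary of every $\gamma$ with $\gamma o\in U_T$. Let $\rho(g_n,\eta)<\eps$, and apply Theorem \ref{ancona} to $\mu_n$ with $x=1$. If $\pi\gamma=g_n$ and $\gamma o\in U_T\setminus\mathcal E$, then the itinerary contains, at or after $\alpha$, an element $\beta$ with $\pi\beta\in B(R)$. As $\|\beta\|\ge T-2r$, \eqref{tight} gives $\mu_n(U_T)\le2\eps$ for large $T$. Hence $\mu(U_T)\le2\eps$. The sets $Z_\eps$ increase as $\eps$ decreases, so they are all null, and $\mu$ is carried by $\Lambda_\eta$.

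\emph{Uniqueness at a conical point.} Choose distinct $g_n$ and $\eps\le1/2$ with $\rho(g_n^{-1},g_n^{-1}\eta)>\eps$. Let $\mu,\mu'\in\Conf(\Gamma,\delta)$ be carried by $\Lambda_\eta$. By Theorem \ref{ancona} with $x=g_n^{-1}$, the set
\[
V_n=\bigcup\{\Sh(\alpha):\pi\alpha\in g_nB(R)\}
\]
has mass at least $1/2$ for both measures. Lemma \ref{shadow}(1) and Harnack's inequality give $\Gr(g_n)h_\mu(g_n)\ge c$, whereas $\Gr(g_n)h_{\mu'}(g_n)\le C$ by \eqref{super}. So $h_{\mu'}\le Ch_\mu$ on $\bigcup_ng_nB(R)$. By Lemma \ref{shadow}(1,2), $\mu'\le C\mu$ on $\limsup V_n$, a set of $\mu'$-measure at least $1/2$. Thus no two non-zero conformal measures carried by $\Lambda_\eta$ are mutually singular. If $\mu\neq\mu'$, the positive and negative parts of $\mu-\mu'$ would be such a pair. Hence $\mu=\mu'$. Uniqueness implies extremality and the convergence of $\nu_g/\Gr(g)$, and (2) follows.

\emph{Parabolic points.} Let $H$ be the stabilizer of $\eta$. It accumulates only at $\eta$, so by (1) a measure carried by $\Lambda_c(\Gamma_\eta)$ is carried by $\Lambda_\eta$.

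Conversely, let $\mu$ be carried by $\Lambda_\eta$. Take $N=H$ in Lemma \ref{metric}(3), and let $\eps<\eps_1$. For $\alpha\in\Gamma_0$ put $g=\pi\alpha$ and $x=\pr(g)^{-1}g$. For $\mu^g$-almost every $\zeta$, with itinerary $(\alpha_i)$, the sequence $x\pi\alpha_i$ starts at $x$ and converges to $xg^{-1}\eta=\eta$. By Theorem \ref{ancona}, outside a set of $\mu^g$-measure at most $\eps h_\mu(g)$, some $\pi(\alpha\alpha_i)$ lies in $HB(R)$. Then the ray $[\alpha o,\alpha\zeta)$ comes within distance $R'$ of $\Gamma_\eta o$, where $R'$ depends only on $\eps$.

Let $E_T$ be the set of $\xi\in\Lambda_\eta$ whose ray, after time $T$, stays more than $R'+5r$ away from $\Gamma_\eta o$. If $\xi\in\Sh_{5r}(\alpha)$ and $\|\alpha\|>T+5r$, then $[\alpha o,\xi)$ lies within $5r$ of that part of the ray. So for such $\alpha$, Lemma \ref{shadow}(1) gives
\[
\mu(E_T\cap\Sh_{5r}(\alpha))\le C\eps\,\mu(\Sh(\alpha)),
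\]
with $C$ independent of $\eps$. Lemma \ref{shadow}(2), applied to $\mu|_{E_T}$ and $\mu$, yields $\mu(E_T)\le C\eps\mu(E_T)$. Choosing $\eps<1/C$, we get $\mu(E_T)=0$ for every $T$. This proves (3). \hfill$\square$

\section{Virtually nilpotent peripheral subgroups}\label{s4}
Let $\eta$ be a parabolic point whose stabilizer has a nilpotent subgroup $N$ of finite index. Put $\Gamma_N=\pi^{-1}(N)$, so that $\Lambda_c(\Gamma_N)=\Lambda_c(\Gamma_\eta)$. Let $V$ be the finite-dimensional space of homomorphisms $\chi:N\to\mathbb R$ which vanish on $N\cap\pi(P)$ for every parabolic subgroup $P$ of $\Gamma_0$. Put
\[
Z(\chi)=\sum_{k\in N}e^{\chi(k)}\Gr(k),\qquad U=\{\chi\in V:Z(\chi)<\infty\}.
\]
Note that $Z(0)<\infty$ if and only if $\ps(\Gamma_\eta,\delta)<\infty$.

\begin{thm}\label{nil}
Assume {\rm(H)} and let $\delta\ge\delta(\Gamma)$.
\begin{enumerate}
\item If $\ps(\Gamma_\eta,\delta)=\infty$, then $\delta=\delta(\Gamma)$, and the Patterson measure of $\Gamma_\eta$ is the only element of $\Conf(\Gamma,\delta)$ carried by $\Lambda_\eta$.
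\item If $\ps(\Gamma_\eta,\delta)<\infty$, then $U$ is a bounded open convex neighbourhood of $0$ in $V$. The relation $\mu^k=e^{\chi(k)}\mu$ $(k\in N)$ is a bijection between the extremal measures carried by $\Lambda_\eta$ and the sphere $\partial U$. In particular, there are none if $V=0$.
\end{enumerate}
\end{thm}

The first lemma follows an argument of Margulis \cite{Mar}.

\begin{lemma}\label{char}
Let $\mu\in\Conf(\Gamma,\delta)$ be carried by $\Lambda_\eta$. If $\mu$ is extremal, there is $\chi\in V$ with $\mu^k=e^{\chi(k)}\mu$ for all $k\in N$. Conversely, if $h_\mu=e^\chi$ on $N$ for some $\chi\in V$, then $\mu$ is extremal and is determined by $\chi$.
\end{lemma}
\begin{proof}
By Theorem \ref{main}(3) and Lemma \ref{shadow}(1,2) for all $s\ge r$, if $\mu'$ is carried by $\Lambda_\eta$ and $h_{\mu'}\le Ch_\mu$ on $N$, then $\mu'\ll\mu$.

Let $\mu$ be extremal, and let $N_i$ be the upper central series of $N$. Suppose that $\mu^z=e^{\chi(z)}\mu$ for $z\in N_i$. An element $w\in N_i\cap[N,N]$ satisfies $|w^n|=o(|n|)$, so $\chi(w)=0$ by \eqref{harnack}. For $z\in N_{i+1}$ and $k\in N$ we have $zk=wkz$ with such a $w$. Therefore
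\[
h_{\mu^z}(k)=h_\mu(wkz)=h_\mu(kz)\le L^{|z|}h_\mu(k).
\]
Thus $\mu^z\ll\mu$, and by ergodicity $\mu^z$ is a multiple of $\mu$. By induction $\chi$ is defined on $N$. If $q$ lies in a parabolic subgroup, then $\|q^n\|=o(|n|)$, so \eqref{harnack} shows that $\chi\in V$. Two extremal measures with the same $\chi$ are equivalent, hence equal.

If $h_\mu=e^\chi$ on $N$, decompose $\mu$ into extremal measures. This gives $e^{\chi(k)}=\int e^{\chi'(k)}dm(\chi')$ for a probability measure $m$ on $V$. Comparing $k$ with $k^2$, we see that $e^{\chi'(k)}$ has variance zero. So $m$ is the Dirac mass at $\chi$.
\end{proof}

Write $Z_T(\chi)=\sum\{e^{\chi(\pi\alpha)-\delta\|\alpha\|}:\alpha\in\Gamma_N,\ \|\alpha\|\le T\}$.

\begin{lemma}\label{bc}
Let $\mu\in\Conf(\Gamma,\delta)$ satisfy $h_\mu=e^\chi$ on $N$.
\begin{enumerate}
\item If $Z(\chi)<\infty$, then $\mu(\Lambda_c(\Gamma_N))=0$.
\item If $Z(\chi)=\infty$ and $A\subset\Gamma_N$ contributes at least half of each sum $Z_T(\chi)$, then $\mu(\limsup_A\Sh)>0$.
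\item If $Z(0)<\infty$, then $Z(t\chi)<\infty$ for $0\le t<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\sum_{\Gamma_N}w_\mu=Z(\chi)$, (1) is the Borel--Cantelli lemma.

The shadows of the elements with $T<\|\alpha\|\le T+10r$ have bounded overlap, so $Z_{T+10r}\le Z_T+C$. Apply Lemma \ref{shadow}(3) to $A\cap\{T_0<\|\alpha\|\le T\}$ with $M=Z_{T+10r}$. The union of these shadows has measure at least $c(Z_T/2-Z_{T_0})/(Z_T+C)$. Letting $T\to\infty$ and then $T_0\to\infty$ gives (2).

For (3), apply Lemma \ref{shadow}(3) to finite subsets of $\{\alpha\in\Gamma_N:j\le\chi(\pi\alpha)<j+1\}$, with $M=eZ(0)$. It shows that this set contributes at most $C$ to $Z(\chi)$. Hence $Z(t\chi)\le Z(0)+C\sum_{j\ge0}e^{-(1-t)j}$.
\end{proof}

Let $\pr:G\to N$ be the retraction of Lemma \ref{metric}(3).

\begin{lemma}\label{proj}
\begin{enumerate}
\item There are $D_0,R_0$ such that if $g'\in g\pi(\Sigma)$, $k=\pr g$ and $k'=\pr g'$, then either $|k^{-1}k'|\le D_0$, or $g\in kB(R_0)$ and $g'\in k'B(R_0)$.
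\item For $K\subset N$ and $y\in N$, the sum of $e^{-\delta\|\gamma\|}$ over those $\gamma\in\pi^{-1}(y)$ whose itinerary contains an $\alpha$ with $\pr(\pi\alpha)\in K$ is at most $C\sum_{k\in K}\Gr(k)\Gr(k^{-1}y)$. The constant is independent of $K$ and $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $|k^{-1}k'|>D$, then $\rho(k^{-1}g,k^{-1}g')>\eps_1$. By Lemma \ref{metric}(1), one of these two points lies in a fixed ball $B(R_0)$. If it is the second, then $k^{-1}k'=\pr(k^{-1}g')$ is bounded. So $k^{-1}g\in B(R_0)$ once $|k^{-1}k'|$ is large, and symmetrically for $g'$.

(2) For $g\in G$ and $k=\pr g$ we have $\Gr(g^{-1}y)\le C\Gr(g^{-1}k)\Gr(k^{-1}y)$. This is Corollary \ref{anconacor} if $|k^{-1}y|>D$, since then $\rho(k^{-1}g,k^{-1}y)>\eps_1$, and Harnack's inequality otherwise. Put $\mu'=\sum_{k\in K}\Gr(k^{-1}y)\nu_k$, which is finite by Proposition \ref{green}. Then $w_{\nu_y}(\alpha)\le Cw_{\mu'}(\alpha)$ whenever $\pr(\pi\alpha)\in K$, and Lemma \ref{shadow}(1,2) gives the claim.
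\end{proof}

Part (2) plays the role of Simon's inequality in statistical mechanics \cite{Sim}, and we use it in the same way.

\begin{lemma}\label{open}
$U$ is open in $V$.
\end{lemma}
\begin{proof}
Fix a norm on $V$ and put $|k|_V=\max\{|\chi(k)|:\|\chi\|\le1\}$. In Lemma \ref{proj}(1), $k^{-1}k'$ lies in a finite set or in $N\cap B(R_0)\pi(\Sigma)B(R_0)$. The latter is contained in finitely many points and cosets of groups $N\cap\pi(P)$ with $P$ parabolic. Hence $|\pr(\pi\alpha_i)|_V$ changes by at most a constant $D_1$ at each step of an itinerary. With $K_l=\{k\in N:l<|k|_V\le l+D_1\}$, Lemma \ref{proj}(2) gives
\[
\Gr(y)\le C\sum_{k\in K_l}\Gr(k)\Gr(k^{-1}y)\qquad(y\in N,\ |y|_V>l).
\]
Let $\chi\in U$. The summable function $f=e^\chi\Gr$ on $N$ satisfies the same inequality. Choose $l$ with $C\sum_{K_l}f\le1/4$, and $t>0$ with $e^{t(l+D_1)}\le2$. The weight $\omega(y)=\min(e^{t|y|_V},M)$ satisfies $\omega(y)\le2\omega(k^{-1}y)$ for $k\in K_l$. So $\sum\omega f\le2\sum f+\frac12\sum\omega f$. Letting $M\to\infty$ gives $\sum e^{t|y|_V}f(y)<\infty$. Thus $U$ contains the ball of radius $t$ about $\chi$.
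\end{proof}

\paragraph{Proof of Theorem \ref{nil}.}
(1) Theorem \ref{roblin}(2) gives $\delta=\delta(\Gamma_\eta)=\delta(\Gamma)$. The Patterson measure $\mu_0$ of $\Gamma_\eta$ is carried by $\Lambda_c(\Gamma_\eta)$ and has $h_{\mu_0}=1$ on $N$, so it is extremal by Lemma \ref{char}. Let $\mu$ be any extremal measure carried by $\Lambda_\eta$, with character $\chi$. Put $A=\{\alpha\in\Gamma_N:\chi(\pi\alpha)\ge0\}$. Since $A\cup A^{-1}=\Gamma_N$, Lemma \ref{bc}(2) gives $\mu_0(\limsup_A\Sh)>0$. On this set $\mu_0\le C\mu$, by Lemma \ref{shadow}(1,2). So the two extremal measures are not mutually singular, and $\mu=\mu_0$.

(2) The set $U$ contains $0$. It is convex by H\"older's inequality, bounded because $\Gr(k)\ge L^{-|k|}\Gr(1)$, and open by Lemma \ref{open}. By Lemma \ref{bc}(1,3), the character of an extremal measure carried by $\Lambda_\eta$ lies in $\partial U$. By Lemma \ref{char}, it determines the measure.

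Conversely, let $\chi\in\partial U$. Then $Z(\chi)=\infty$, as $U$ is open. For $0\le t<1$ the probability measure
\[
\mu_t=Z(t\chi)^{-1}\sum_{k\in N}e^{t\chi(k)}\nu_k
\]
satisfies $\mu_t^k=e^{t\chi(k)}\mu_t$ for $k\in N$. Since $Z(t\chi)\to\infty$ as $t\to1$, a weak limit $\mu$ lies in $\Conf(\Gamma,\delta)$, and $\mu^k=e^{\chi(k)}\mu$. By Lemma \ref{bc}(2), $\mu$ charges the $\Gamma_N$-invariant set $\Lambda_c(\Gamma_N)$. Its normalized restriction to this set satisfies the same relation, and is extremal by Lemma \ref{char}. \hfill$\square$

\section{Conformal measures of hyperbolic covers with cusps}

\begin{thm}\label{hyp}
Let $X=\mathbb H^n$, let $G$ be non-elementary and word hyperbolic, and let $\delta\ge\delta(\Gamma)$. The non-atomic extremal measures are exactly the following.
\begin{enumerate}
\item One for each $\eta\in\partial_\infty G$ outside the cusp pairs. For almost every $\xi$, the image in $G$ of every sequence tracking $\xi$ converges to $\eta$.
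\item One for each exceptional pair $\{c^+,c^-\}$. For almost every $\xi$, the image of the itinerary of $\xi$ accumulates at both $c^+$ and $c^-$.
\end{enumerate}
Exceptional pairs exist only if $\delta=\delta(\Gamma)<\kappa/2+1/4$, where $\kappa$ is the largest rank of a cusp of $\Gamma_0$.
\end{thm}

By Proposition \ref{atomic}, each $\Gamma$-orbit in $\partial X\setminus\Lambda_c$ carries one further extremal measure, except for the orbits of the parabolic points that give exceptional pairs.

\begin{proof}
The stabilizers of the cusp pairs are maximal two-ended subgroups, in finitely many conjugacy classes. The group $G$ is hyperbolic relative to them, and $\overline G$ is obtained from $G\cup\partial_\infty G$ by collapsing each cusp pair to a parabolic point \cite{Bow12,Tra}. So (H) holds. For the point $\eta$ given by $\{c^+,c^-\}$ we can take $N=\langle c\rangle$, and then $V=0$. Theorems \ref{main} and \ref{nil} give the list, and show that exceptional pairs require $\delta=\delta(\Gamma)$.

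For the measure of an exceptional pair, apply Lemma \ref{bc}(2) to $A=\pi^{-1}\{c^j:j\ge0\}$. With \eqref{tight} and (I1), it shows that the itinerary accumulates at $c^+$ with positive probability. This event is $\Gamma$-invariant, so it has full measure. The same holds for $c^-$.

It remains to show that $\varphi(j)=\Gr(c^j)$ is summable if $2\delta-\kappa\ge1/2$. By Proposition \ref{green}, $\varphi\in\ell^2(\mathbb Z)$. Identify $N$ with $\mathbb Z$ and put
\[
J(m)=\mathbf 1_{\{|c^m|\le D_0\}}+\sum\{e^{-\delta\|\sigma\|}:\sigma\in\Sigma,\ \pi\sigma\in B(R_0)c^mB(R_0)\}.
\]
Each $P_i$ is virtually abelian of rank at most $\kappa$, and $\|q\|=2\log(1+|q|_{P_i})+O(1)$ for $q\in P_i$. An element $\sigma\in F_0qF_0$ contributes to boundedly many $J(m)$, all with $|m|\le C(1+|q|_{P_i})$. Hence, for $t\ge1$,
\begin{equation}\label{tail}
\sum_{|m|\ge t}J(m)\le Ct^{\kappa-2\delta}\le Ct^{-1/2}.
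\end{equation}
Let $|m|>l\ge0$. The itinerary of any $\gamma\in\pi^{-1}(c^m)$ has a step at which the projection to $N$ moves from some $j\in[-l,l]$ to some $j'\notin[-l,l]$. In the first case of Lemma \ref{proj}(1), use Lemma \ref{proj}(2) and Harnack's inequality. In the second, cut the itinerary at both ends of the step and use \eqref{cut}. We obtain
\[
\varphi(m)\le C\sum_{|j|\le l<|j'|}\varphi(j)J(j'-j)\varphi(m-j')=:(b_l*\varphi)(m),
\]
with $C$ independent of $l$. By \eqref{tail}, $\|b_l\|_1\le C\sum_{|j|\le l}\varphi(j)(l+1-|j|)^{-1/2}$. So
\[
\frac1M\sum_{l<M}\|b_l\|_1\le\frac C{\sqrt M}\sum_{|j|<M}\varphi(j)\xrightarrow[M\to\infty]{}0,
\]
because $\varphi\in\ell^2$. Choose $l$ with $\|b_l\|_1<1$. As $\varphi$ is bounded, iterating $\varphi\le\varphi\mathbf 1_{[-l,l]}+b_l*\varphi$ gives $\varphi\le\sum_{i\ge0}b_l^{*i}*(\varphi\mathbf 1_{[-l,l]})\in\ell^1$.
\end{proof}

\section{Exceptional measures of Fuchsian groups}

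\begin{thm}\label{ex}
If $\Gamma_0$ is a finitely generated Fuchsian group and there is an exceptional pair, then $1/2<\delta(\Gamma)<3/4$. Conversely, every $\delta\in(1/2,3/4)$ equals $\delta(\Gamma)$ for an example with an exceptional pair and $G\cong\mathbb Z*\mathbb Z/2$.
\end{thm}

Fix $\delta\in(1/2,3/4)$. We work in the upper half-plane $\mathbb H$, with $z=x+iy$ and $o=i$. Let $p(z)=z+1$ and $a(z)=-t^2/z$, where $0<t<1/2$. As $t\to1/2$ we have $\delta(\langle p,a\rangle)\to1$. Indeed, a weak limit of the Patterson measures is conformal for the lattice obtained at $t=1/2$, so its dimension is at least $1$. Fix $t_2<1/2$ for which $\delta(\langle p,a\rangle)>\delta$.

Choose $x_0\in(t_2,1/2)$ and $\tau_0>0$ so that the regions
\[
\{|x|\ge1/2\},\qquad\{|z|\le t_2\},\qquad\{|z-x_0|\le\tau_0\}
\]
have disjoint closures in $\overline{\mathbb H}$. For $\tau\le\tau_0$ let $b$ be the half-turn about $x_0+i\tau$. For $t\le t_2$, ping-pong shows that $\Gamma_0=\langle p\rangle*\langle a\rangle*\langle b\rangle$ is Fuchsian, and that $\gamma o$ lies in the region of the first syllable of $\gamma$. So there is $C_0$, independent of $t$ and $\tau$, such that
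\begin{equation}\label{pp}
\|\gamma_1\gamma_2\|\ge\|\gamma_1\|+\|\gamma_2\|-C_0
\end{equation}
whenever a normal form is cut between two syllables. Let $\Gamma$ be the normal closure of $a$. Then $G=\langle p\rangle*\langle b\rangle$, and $\langle p\rangle$ is the stabilizer of a cusp pair. By Theorem \ref{roblin}(2), $\delta(\Gamma)=\delta(\Gamma\langle p\rangle)\ge\delta(\langle p,a\rangle)$. Put $\varphi(n)=\Gr(p^n)$.

\begin{lemma}\label{tune}
For every small $\tau$ there is $t\le t_2$ with $\delta(\Gamma)=\delta$.
\end{lemma}
\begin{proof}
At $t=t_2$ we have $\delta(\Gamma)>\delta$. For $s\in(1/2,\delta)$, \eqref{pp} gives
\[
\ps(\Gamma_0,s)\le\sum_{j\ge0}\ps(\langle p\rangle,s)^{j+1}\bigl(e^{2sC_0}(e^{-s\|a\|}+e^{-s\|b\|})\bigr)^j.
\]
This is finite when $t$ and $\tau$ are small, and then $\delta(\Gamma)<\delta$. Finally, $\delta(\Gamma)$ is continuous in $t$. To see this, map the fundamental domain $\{|x|\le1/2,\ |z|\ge t,\ |z-x_0|\ge\tau\}$ to the one for $t'$ by $z\mapsto\omega(|z|)z$. Here $\omega(t)=t'/t$, $\omega=1$ on $[x_0-\tau_0,\infty)$, and $\omega\to1$ in $C^1$ as $t'\to t$. This map respects the side pairings. It extends to an equivariant homeomorphism of $\mathbb H$ whose bi-Lipschitz constant tends to $1$.
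\end{proof}

\begin{lemma}\label{bubble}
If $\delta(\Gamma)=\delta$, then $\|\varphi\|_2\le C_1$, where $C_1$ depends only on $\delta$.
\end{lemma}
\begin{proof}
All constants in this proof depend only on $\delta$. The Poisson transform of a Patterson measure of $\Gamma\langle p\rangle$ is a positive $\Gamma\langle p\rangle$-invariant function $\Phi$ with $-\Delta\Phi=\delta(1-\delta)\Phi$ and $\Phi(o)=1$, whose logarithm is $1$-Lipschitz. Its mean over a horizontal period has the form $c_1y^\delta+c_2y^{1-\delta}$, and positivity for all $y>0$ forces $c_1,c_2\ge0$. Hence $\Phi\ge cy^{1-\delta}$ on $\{y\ge1\}$.

The region $\{y\ge1\}$ embeds in $M=\mathbb H/\Gamma$. For $f\in C_c^\infty(M)$ and $u=f/\Phi$,
\[
Q(f):=\int_M|\nabla f|^2-\delta(1-\delta)|f|^2=\int_M\Phi^2|\nabla u|^2\ge c\int_{\mathbb R}I(\omega)\,d\omega ,
\]
where $\hat u$ is the Fourier transform in $x$ and
\[
I(\omega)=\int_1^\infty y^{2-2\delta}\bigl(\omega^2|\hat u|^2+|\partial_y\hat u|^2\bigr)dy .
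\]
We claim the following trace inequality, of the kind used in \cite{CS}:
\[
\int_1^2|\hat u(\omega,y)|^2dy\le C\max(1,|\omega|^{1-2\delta})\,I(\omega).
\]
It is clear for $|\omega|\ge1$. For $|\omega|<1$, averaging gives $y_1\in[2/|\omega|,3/|\omega|]$ with $|\hat u(\omega,y_1)|^2\le C|\omega|^{1-2\delta}I(\omega)$. For $y\in[1,2]$, Cauchy--Schwarz gives
\[
|\hat u(\omega,y)-\hat u(\omega,y_1)|^2\le I(\omega)\int_1^{y_1}v^{2\delta-2}dv\le C|\omega|^{1-2\delta}I(\omega),
\]
and the claim follows.

Let $\psi_n=y^2\Phi^{-1}\mathbf 1_{[n,n+1]\times[1,2]}$, viewed on $M$, and let $\Psi=\sum z_n\psi_n$ be a finite sum. By the claim and Plancherel's theorem,
\[
|\langle f,\Psi\rangle|^2\le C\,Q(f)\,S,\qquad S=\int_{-\pi}^{\pi}|\omega|^{1-2\delta}\Bigl|\sum z_ne^{in\omega}\Bigr|^2d\omega .
\]
This extends to all $f$ in the form domain. For $s\in(\delta,1)$ the resolvent $R_s=(-\Delta-s(1-s))^{-1}$ is bounded on $L^2(M)$, because $Q\ge0$. The function $f=R_s\Psi$ satisfies $Q(f)\le\langle f,\Psi\rangle$, so $\langle R_s\Psi,\Psi\rangle\le CS$.

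Now $\langle R_s\psi_m,\psi_n\rangle$ depends only on $n-m$. It follows that $\langle R_s\psi_0,\psi_n\rangle$ is the sequence of Fourier coefficients of a function between $0$ and $C|\omega|^{1-2\delta}$. As $\delta<3/4$, its $\ell^2$ norm is at most $C$. The kernel of $R_s$ is the sum over $\Gamma$ of the resolvent kernel of $\mathbb H$, which is at least $ce^{-sd(z,w)}$. So $\langle R_s\psi_0,\psi_n\rangle\ge c\sum_{\pi\alpha=p^n}e^{-s\|\alpha\|}$. Let $s\downarrow\delta$.
\end{proof}

The next lemma is a variant of Haagerup's inequality \cite{Haa}. Put $\eps_b=e^{\delta(2C_0-\|b\|)}$.

\begin{lemma}\label{haag}
If $\varphi\in\ell^1$ and $\eps_b\|\varphi\|_2<1$, then convolution by $\Gr$ is bounded on $\ell^2(G)$.
\end{lemma}
\begin{proof}
Let $W_j(g)=\prod_{i=0}^j\varphi(n_i)$ if $g$ has the normal form $p^{n_0}bp^{n_1}\cdots bp^{n_j}$, with $n_1,\dots,n_{j-1}\neq0$, and let $W_j(g)=0$ otherwise. Every $b$-edge separates the Cayley graph of $G$. So the normal form of any $\gamma\in\pi^{-1}(g)$ can be cut as $\gamma_0b\gamma_1\cdots b\gamma_j$ with $\pi\gamma_i=p^{n_i}$. By \eqref{pp}, $\Gr\le\sum_j\eps_b^jW_j$. It suffices to show that the kernel $W_j(g^{-1}g')$ has norm at most $(j+1)\|\varphi\|_1\|\varphi\|_2^j$.

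Write $g=vp^mw$ and $g'=vp^nw'$, where $v$ is the longest common prefix which is empty or ends in $b$, and $w,w'$ are empty or begin with $b$. Then $w^{-1}p^{n-m}w'$ is the normal form of $g^{-1}g'$. If it has $j$ letters $b$, then $W_j(g^{-1}g')=W(w)\varphi(n-m)W(w')$, where $W(bp^{l_1}\cdots bp^{l_i})=\varphi(l_1)\cdots\varphi(l_i)$. Fix the number $i\in\{0,\dots,j\}$ of letters $b$ in $w$. Then $g$ determines $(v,m,w)$ and $g'$ determines $(v,n,w')$. Pair the kernel with two non-negative unit vectors. Cauchy--Schwarz in $w$ and $w'$ gives the factor $\|\varphi\|_2^j$, Young's inequality in $m,n$ gives $\|\varphi\|_1$, and Cauchy--Schwarz in $v$ gives $1$. Now sum over $i$.
\end{proof}

\paragraph{Proof of Theorem \ref{ex}.}
The upper bound is Theorem \ref{hyp} with $\kappa=1$. For the lower bound, $\delta(\Gamma)=\delta(\Gamma_\eta)$, and a non-elementary Fuchsian group with a parabolic element has exponent greater than $1/2$ \cite{Bea}.

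For the converse, choose $\tau$ so small that $\eps_bC_1<1$ and Lemma \ref{tune} applies, and then $t$ with $\delta(\Gamma)=\delta$. Suppose that the cusp pair of $p$ is not exceptional, that is, $\varphi\in\ell^1$. By Lemmas \ref{bubble} and \ref{haag}, convolution by $\Gr$ has finite norm $K$. Let $\ell(\gamma)$ be the number of syllables of $\gamma$. Cutting normal forms in $j$ places and using \eqref{pp}, we get
\[
\sum_{1\ne\gamma\in\Gamma}\binom{\ell(\gamma)-1}{j}e^{-\delta\|\gamma\|}\le e^{j\delta C_0}\Gr^{*(j+1)}(1)\le e^{j\delta C_0}K^{j+1}.
\]
Hence $\sum_\Gamma e^{c\ell(\gamma)-\delta\|\gamma\|}<\infty$ for some $c>0$. Fix $s\in(1/2,\delta)$. The sum of $e^{-s\|\gamma\|}$ over single syllables is finite, so \eqref{pp} gives $\sum_{\Gamma_0}e^{-c'\ell(\gamma)-s\|\gamma\|}<\infty$ for large $c'$. By H\"older's inequality, the Poincar\'e series of $\Gamma$ converges at $(c'\delta+cs)/(c+c')<\delta$. This contradicts $\delta(\Gamma)=\delta$. \hfill$\square$

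\appendix
\section{Ancona's inequality in the presence of cusps}\label{appA}
A \emph{path} is a sequence $g_0,\dots,g_m$ in $G$ with steps in $\pi(\Sigma)$. It is an \emph{$n$-detour} if $g_0,g_m\in B(2n)$ and, possibly after reversing it, there is $j$ with
\begin{equation}\label{detour}
|g_0|,\dots,|g_j|\ge n,\qquad\rho(g_0,g_j)\ge1/n .
\end{equation}

\begin{lemma}\label{dyadic}
Let $\eps>0$ and let $k_1$ be large. If a path avoids $B(2^{k_1})$ and its ends are at $\rho$-distance more than $\eps$, then it contains a $2^k$-detour for some $k\ge k_1$.
\end{lemma}
\begin{proof}
After truncating and possibly reversing the path, we may assume that $g_m$ has minimal length and $\rho(g_0,g_m)>\eps/2$. Let $2^{k_0}\le|g_m|<2^{k_0+1}$, so that $k_0\ge k_1$. For $k\ge k_0$ let $i_k$ be the first index with $|g_i|<2^{k+1}$, and put $i_{k_0-1}=m$. The $i_k$ decrease to $0$.

If $i_k<i_{k-1}$, the subpath between these indices has its ends in $B(2^{k+1})$, and all its vertices except possibly the last have length at least $2^k$. If it is not a $2^k$-detour, then $\rho(g_{i_k},g_{i_{k-1}-1})<2^{-k}$. Its last step ends at the vertex $g_i$ with $i=i_{k-1}$, and $|g_i|\le|g_{i-1}|$. So this step has $\rho$-length at most $C\theta^{|g_i|}$, by Lemma \ref{metric}(1). Apart from $g_m$, the lengths of these vertices lie in distinct dyadic intervals. If there were no detour, we would get $\eps/2<\sum_{k\ge k_1}(2^{-k}+2C\theta^{2^k})$, which fails for large $k_1$.
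\end{proof}

Let $\Delta_n(u,v)$ be the set of $\gamma\in\pi^{-1}(u^{-1}v)$ for which there is a chain $1=\alpha_0,\dots,\alpha_m=\gamma$ such that $(u\pi\alpha_i)$ is an $n$-detour.

\begin{lemma}\label{barrier}
For every $K$, if $n$ is large enough then $\sum_{\gamma\in\Delta_n(u,v)}e^{-\delta\|\gamma\|}\le e^{-Kn}$ for all $u,v\in B(2n)$.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider detours which satisfy \eqref{detour} without reversal. Fix an integer $q$ and put $\tau=1/((2q+1)n)$. For $1\le i\le q$ choose $t_i\in[(2i-1)\tau,2i\tau]$ uniformly and independently. With the constant of Lemma \ref{metric}(1), define the barriers
\[
A_i=\{g:|g|\ge n,\ |\rho(u,g)-t_i|\le C\theta^{|g|}\},\qquad A_0=\{u\},\quad A_{q+1}=\{v\}.
\]
For large $n$ we have $C\theta^n<\tau/4$, so $\rho(A_i,A_{i+1})\ge\tau/2$ for $1\le i<q$. Consider the first step of a detour at which $\rho(u,\cdot)$ reaches $t_i$. By Lemma \ref{metric}(1), the end of this step with the smaller word length lies in $A_i$, however long the step is. So the detour visits $A_1,\dots,A_q$ in order. By \eqref{cut} and Cauchy--Schwarz, the sum to be bounded is at most
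\[
C^q\sum_{a_i\in A_i}\prod_{i=0}^q\Gr(a_i^{-1}a_{i+1})\le C^q\prod_{i=0}^qS_i^{1/2},\qquad S_i=\sum_{a\in A_i,\,b\in A_{i+1}}\Gr(a^{-1}b)^2 .
\]
For $1\le i\le q$, a given $g$ lies in $A_i$ with probability at most $C\tau^{-1}\theta^{|g|}$. Since $|u|,|v|\le2n$, Proposition \ref{green} gives $\mathbb ES_0,\mathbb ES_q\le C\tau^{-1}\theta^{-2n}$.

Let $1\le i<q$. A pair $(a,b)$ contributes to $S_i$ only if $|a|,|b|\ge n$ and $\rho(a,b)\ge\tau/2$. With $g=a^{-1}b$ we then have $|a|+|b|\ge n+|g|/2$. By Lemma \ref{metric}(2), each $g$ arises from at most $C\tau^{-C}(|g|+1)$ such pairs. Hence
\[
\mathbb ES_i\le C\tau^{-C}\theta^n\sum_g(|g|+1)\theta^{|g|/2}\Gr(g)^2\le C\tau^{-C}\theta^n .
\]
By Markov's inequality, for some choice of the $t_i$ every $S_i$ is at most $q+2$ times its bound. The sum is then at most $C_qn^{Cq}\theta^{(q-5)n/2}$. Take $q$ large in terms of $K$.
\end{proof}

\paragraph{Proof of Theorem \ref{ancona}.}
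Let $R=2^{k_1}$ with $k_1$ large. Let $\mathcal E$ be the union of the shadows $\Sh(\alpha\beta)$ over all $n=2^k\ge R$, all $u,v\in B(2n)$, and all $\alpha\in\pi^{-1}(x^{-1}u)$ and $\beta\in\Delta_n(u,v)$ with $\|\alpha\beta\|\ge\|\alpha\|+\|\beta\|-6r$. If an itinerary violates the conclusion, then by Lemma \ref{dyadic} the path $(x\pi\alpha_i)$ contains such a detour, so the corresponding point lies in $\mathcal E$. By Lemmas \ref{shadow}(1) and \ref{barrier} and Harnack's inequality,
\begin{align*}
\mu(\mathcal E)&\le C\sum_{n=2^k\ge R}\ \sum_{u,v\in B(2n)}\Gr(x^{-1}u)\,e^{-Kn}\,h_\mu(x^{-1}v)\\
&\le C\,\Gr(x^{-1})h_\mu(x^{-1})\sum_{n\ge R}|B(2n)|^2L^{4n}e^{-Kn}.
\end{align*}
By \eqref{super}, $\Gr(x^{-1})h_\mu(x^{-1})\le C$. Choose $K$ so that the series converges, and then $k_1$ large. \hfill$\square$

\section{Additional proofs}\label{appB}
The group $\Gamma$ fixes no point of $\partial X$. By compactness of $\overline X\times\overline X$, there is a finite set $F\subset\Gamma$ such that, if $r$ is large enough,
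\begin{equation}\label{ext}
\text{for all }\xi,\zeta\in\overline X\text{ there is }f\in F\text{ with }d(o,[\xi,f\zeta])\le r .
\end{equation}

\paragraph{Proof of Lemma \ref{shadow}.}
(1) On $\alpha^{-1}\Sh_s(\alpha)$ we have $e^{-\|\alpha\|}\le|\alpha'|\le e^{2s-\|\alpha\|}$, which gives the second assertion. By \eqref{ext}, the sets $f^{-1}\alpha^{-1}\Sh(\alpha)$ with $f\in F$ cover $\overline X$. Since $\mu^\alpha$ is conformal, $\mu^\alpha(\alpha^{-1}\Sh(\alpha))\ge ch_\mu(\pi\alpha)$. This gives the first.

(2) If $\Sh_s(\alpha)$ meets $\Sh_s(\beta)$ and $\|\alpha\|\le\|\beta\|$, then $\Sh_s(\beta)\subset\Sh_{5s}(\alpha)$, by convexity of the metric. Selecting shadows in order of increasing $\|\alpha\|$, we extract from any family a disjoint subfamily whose $5s$-shadows cover its union. This proves the first assertion. For the second, let $E\subset\limsup_A\Sh_s$ and let $U\supset E$ be open. The shadows contained in $U$ cover $E$, so $\mu(E)\le M\mu'(U)$.

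(3) Let $n(\xi)$ be the number of $\alpha\in A$ with $\xi\in\Sh(\alpha)$. Then $\int n\,d\mu\ge c\sum_Aw_\mu$. If $\Sh(\alpha)$ meets $\Sh(\beta)$ and $\|\alpha\|\le\|\beta\|$, then $\beta o\in\Sh_{5r}(\alpha)$, so $\|\alpha\|+\|\alpha^{-1}\beta\|\le\|\beta\|+10r$. Hence $\int n^2d\mu\le CM\sum_Aw_\mu$. Apply Cauchy--Schwarz. \hfill$\square$

\paragraph{Proof of Lemma \ref{metric}.}
A quasi-geodesic has $O(j+1)$ vertices in $B(j)$. If it avoids $B(m)$, its $\rho$-length is therefore at most $C\sum_{j\ge m}(j+1)\lambda^j$, which decays exponentially in $m$; compare \cite{Kar}.

(2) Fix a geodesic $[1,g]$. If $\rho(a,ag)\ge\eps$, then $a[1,g]$ meets $B(m)$ for some $m\le C\log(2/\eps)$. So $a^{-1}$ is within $m$ of a vertex of $[1,g]$. If $a\in B(n)$, that vertex lies in $B(n+m)$. Both bounds follow.

(1) Let $\eta$ be parabolic with stabilizer $H$. As $H$ is infinite and undistorted, it contains a quasi-geodesic $(k_i)_{i\in\mathbb Z}$ of $G$ with $k_0=1$. Both halves of $(gk_i)$ converge to $g\eta$. For small $c$, one of them avoids $B(c|g|)$: otherwise two of its points would be within distance $2c|g|$, on opposite sides of $g$ and at distance at least $(1-c)|g|$ from it. Hence
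\begin{equation}\label{par}
\rho(g,g\eta)\le C\theta^{|g|},
\end{equation}
with constants depending on $\eta$. Now let $g'=g\pi(fqf')$ with $f,f'\in F_0$ and $q\in P_j$, where $\pi(P_j)$ fixes $\eta_j$. Apply \eqref{par} to $g\pi(f)$ and to $g\pi(fq)$, which send $\eta_j$ to the same point. All other steps in $\pi(\Sigma)$ have bounded word length.

(3) Let $K\subset\partial G\setminus\{\eta\}$ be compact with $NK=\partial G\setminus\{\eta\}$. For $g\notin H$ choose $k\in N$ with $k^{-1}g\eta\in K$. By \eqref{par}, $\rho(k^{-1}g,\eta)\ge\rho(K,\eta)/2$ unless $k^{-1}g$ lies in a fixed finite set. So the cosets $Ng$ have representatives $x$, including $1$, at distance more than some $2\eps_1$ from $\eta$. Put $\pr(kx)=k$. By the convergence property, $kx\to\eta$ uniformly in $x$ as $k\to\infty$ in $N$. \hfill$\square$

\paragraph{Proof of Proposition \ref{green}.}
The argument follows \cite{Gou14,DG}. First let $\delta>\delta(\Gamma)$. To a pair $(\alpha,\beta)$ with $\alpha\beta\in\Gamma$ associate $\gamma=\alpha f\beta\in\Gamma$, where $f$ is given by \eqref{ext} for the points $\alpha^{-1}o$ and $\beta o$. Then $\alpha o$ is within $r$ of $[o,\gamma o]$, so each $\gamma$ arises at most $C(1+\|\gamma\|)$ times. Therefore
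\[
\sum_g\Gr(g)^2=\sum_g\Gr(g)\Gr(g^{-1})\le C\sum_{\gamma\in\Gamma}(1+\|\gamma\|)e^{-\delta\|\gamma\|}<\infty .
\]
Since $G$ fixes no point of $\overline G$, there are a finite set $F_1\subset G$ and $\eps_0>0$ such that for all $x,y\in\overline G$, some $f\in F_1$ has $\rho(x,fy)\ge\eps_0$. Let $A\subset G$, and suppose that $f=f(a,k)\in F_1$ can be chosen so that the map $(a,k)\mapsto afk$ on $A\times G$ is at most $M$-to-one. By \eqref{super},
\[
\sum_{a\in A}\Gr(a)^2\sum_{k\in G}\Gr(k)^2\le C\Gr(1)^2\sum_{a,k}\Gr(afk)^2\le CM\Gr(1)^2\sum_g\Gr(g)^2 .
\]
So $\sum_A\Gr^2\le CM\Gr(1)^2$. For $A=B(n)$, choose $f$ with $\rho(a^{-1},fk)\ge\eps_0$; Lemma \ref{metric}(2) gives $M\le C(n+1)$. For the stabilizer $A=H$ of $\eta$, choose $f$ with $\rho(\eta,fk)\ge\eps_0$; then $M\le C$, because $H$ acts properly on $\overline G\setminus\{\eta\}$. The constants stay bounded as $\delta\downarrow\delta(\Gamma)$. By monotone convergence, it remains to prove that $\ps(\Gamma,\delta(\Gamma))<\infty$.

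Suppose not. As $\delta\downarrow\delta(\Gamma)$, the measures $\nu_1/\Gr(1)$ then converge to the Patterson measure $\mu$ of $\Gamma$. So $h_\mu(g)=\lim\Gr(g)/\Gr(1)$ is symmetric, and $\sum_{B(n)}h_\mu^2\le C(n+1)$. By Theorem \ref{roblin}(1), $\mu^g=h_\mu(g)\mu$. Thus $h_\mu$ is also a homomorphism, and $h_\mu\equiv1$. This is impossible, since $G$ contains a non-abelian free group and so grows exponentially. \hfill$\square$

\paragraph{Proof of Proposition \ref{atomic}.}
Suppose that $\xi\in\Lambda_c$ is an atom of $\mu$. Pass to a subsequence $\alpha_n$ of its itinerary along which $\alpha_n^{-1}\xi\to\zeta_1$ and $\alpha_n^{-1}o\to\zeta_2$. Put $E_{n,s}=\Sh_s(\alpha_n)\setminus\{\xi\}$. For each $s\ge r$, Lemma \ref{shadow}(1) gives
\[
\frac{\mu^{\alpha_n}(\alpha_n^{-1}E_{n,s})}{h_\mu(\pi\alpha_n)}\le C_s\frac{\mu(E_{n,s})}{\mu(\{\xi\})}\longrightarrow0 .
\]
Any compact set missing $\zeta_1$ and $\zeta_2$ lies in $\alpha_n^{-1}E_{n,s}$ for some $s$ and all large $n$. So a weak limit of $\mu^{\alpha_n}/h_\mu(\pi\alpha_n)$ is a conformal probability measure supported on at most two points. This is impossible, as $\Gamma$ is non-elementary.

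The set $\Lambda\setminus\Lambda_c$ is countable, and $\Gamma$ acts properly on $\partial X\setminus\Lambda$. So an ergodic measure not carried by $\Lambda_c$ is carried by one orbit $\Gamma\xi$. The stabilizer $P$ is finite or preserves a horoball at $\xi$, so $|q'(\xi)|=1$ for $q\in P$. Conformality then forces the stated formula.

If that measure is finite, it is $(\Gamma P,\delta)$-conformal and gives no mass to $\Lambda_c(\Gamma P)$. So $\ps(\Gamma P,\delta)<\infty$ by Theorem \ref{roblin}(1). Conversely, each coset $\alpha P$ has a representative for which $[\alpha^{-1}o,\xi)$ passes within a bounded distance of $o$. This is clear if $\xi\notin\Lambda$. Otherwise, move by $P$ the point where this ray enters the horoball. For this representative $|\alpha'(\xi)|\le Ce^{-\|\alpha\|}$, so the total mass is at most $C\,\ps(\Gamma P,\delta)$. \hfill$\square$

\end{document}
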